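\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Average signature and 4-genus of 2-bridge knots by coin tossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen, Lowrance, Madras, and Raanes proved that, over the 2-bridge knots with crossing number $c$, the average absolute signature is $\sqrt{2c/\pi}+o(1)$ and the average 4-genus is at most $9.75c/\log_{10}c$. We give short proofs of both results from one bijection, which reads the even continued fraction of a knot off the repeated letters in a sequence of coin tosses. The proofs give the error term $O(c^{-1/2})$ in the first result and the smaller bound $9c/\log_2c$ in the second.
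\end{abstract}

\maketitle

\section{Introduction}

How large is an invariant of a typical knot with $c$ crossings? For 2-bridge knots the question is accessible, because continued fractions classify these knots and also record their crossing numbers. Ernst and Sumners \cite{ErnSum} counted the knots, and Stoimenow \cite{Sto} refined the count by genus and signature. The average Seifert genus is $c/4+1/12+o(1)$, by work of Suzuki and Tran \cite{SuzTra} and of Cohen and Lowrance \cite{CohLow}. This paper gives simpler proofs of the two main theorems of Cohen, Lowrance, Madras, and Raanes \cite{CLMR}, which concern the signature and the 4-genus.

\subsection{Signature and 4-genus}
If $V$ is a Seifert matrix for a knot $K$, then the \emph{signature} $\sigma(K)$ is that of the symmetric matrix $V+V^T$. Stoimenow \cite[Section 7]{Sto} found the leading-order growth of the average of $|\sigma|$ over 2-bridge knots by singularity analysis of a generating function. In \cite{CLMR} this average is determined up to an error that tends to zero. That proof derives recursions from eight local changes of alternating diagrams, solves them for two consecutive crossing numbers taken together, and then separates the two. Starting from those recursions, Baker, Cohen, Dam, Felber, Madras, Saha, and Thackrah \cite{BCDFMST} showed by induction that the signature counts are sums of binomial coefficients. They used the resulting mixture of binomial distributions to prove a central limit theorem. The same mixture appears below, where it comes directly from a bijection.

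The \emph{4-genus} $g_4(K)$ is the least genus of a smooth oriented surface in the 4-ball with boundary $K$. Our upper bounds apply also to the locally flat 4-genus used in \cite{CLMR}, which is no larger. Baader, Kjuchukova, Lewark, Misev, and Ray \cite{BKLMR} proved that the average 4-genus is sublinear in the number of crossings of the even continued fraction diagram. Their method is to split the knot into short summands by saddle moves and to cancel summands against their mirror images. In \cite{CLMR} it is carried out at a fixed crossing number, with summands of logarithmic length and a second moment estimate. Because the summands there are cut from alternating diagrams, they depend on one another through a Markov chain of orientations, and some are links that must be converted into knots.

We take the splitting and cancelling from \cite{BKLMR}, and the logarithmic length and second moment estimate from \cite{CLMR}. What we add is the encoding in Proposition \ref{prop:bijection}. It makes the signature a simple random walk, and it produces summands that are independent and are always knots. No recursion, Markov chain, or case analysis of diagrams is needed.

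\subsection{Results and Organization}
Write $\mathcal K(c)$ for the set of 2-bridge knots with crossing number $c$, taken up to mirror image. Write $\overline{|\sigma|}(c)$ and $\overline{g_4}(c)$ for the averages of $|\sigma|$ and $g_4$ over this set.

\begin{theorem}\label{thm:signature}
As $c\to\infty$,
\[\overline{|\sigma|}(c)=\sqrt{\frac{2c}{\pi}}+O\bigl(c^{-1/2}\bigr).\]
\end{theorem}

\begin{theorem}\label{thm:genus}
For every $c\geq3$,
\[\overline{g_4}(c)\leq\frac{9c}{\log_2c}<\frac{2.71c}{\log_{10}c}.\]
\end{theorem}

These contain Theorems 1.1 and 1.2 of \cite{CLMR}, where the error term is $o(1)$ and the bound is $9.75c/\log_{10}c$. No result of \cite{CLMR} or \cite{BCDFMST} is used in the proofs.

Section \ref{sec:background} recalls the description of 2-bridge knots by even continued fractions. Section \ref{sec:signature} constructs the bijection. Section \ref{sec:average} proves Theorem \ref{thm:signature}, and Section \ref{sec:genus} proves Theorem \ref{thm:genus}.

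\section{Background}\label{sec:background}

In this section, we replace $\mathcal K(c)$ by a set of integer sequences that covers it almost exactly twice.

A \emph{sequence} will mean a finite sequence $b=(b_1,\dots,b_k)$ of nonzero integers. Let $F(b)$ be the oriented surface made by plumbing unknotted annuli $A_1,\dots,A_k$ in a row, where $A_i$ has $b_i$ full twists. The empty sequence gives a disk. When $k$ is even, $F(b)$ has genus $k/2$ and its boundary is a knot $K(b)$, with Conway notation $C(2b_1,-2b_2,\dots,2b_{k-1},-2b_k)$.

For a nonempty sequence of any length, put
\begin{equation}\label{eq:d}
c(b)=\sum_{i=1}^k d_i,\qquad\text{where}\quad
d_i=\begin{cases}
2|b_i|-1&\text{if $i\geq2$ and $b_{i-1}b_i>0$,}\\
2|b_i|&\text{otherwise.}
\end{cases}
\end{equation}
For $i\geq 2$, the number $d_i$ records both $|b_i|=\lceil d_i/2\rceil$ and, through its parity, whether the sign changes from $b_{i-1}$ to $b_i$. So for fixed $b_1$, sequences correspond bijectively to lists $(d_2,\dots,d_k)$ of positive integers. Stoimenow \cite[Section 3]{Sto} counts fibered 2-bridge knots in this way.

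We quote two standard facts. Part (1) is Schubert's classification \cite{Sch} in terms of even continued fractions; see \cite[Chapter 12]{BurZie} and \cite[Section 1]{BKLMR}. Part (2) is \cite[Lemma 3.1]{Sto}; see also \cite[Section 2]{SuzTra}. Adjacent entries of equal sign in $b$ correspond to the sign changes in the Conway notation used there.

\begin{theorem}[\cite{Sch,Sto}]\label{thm:classical}\leavevmode
\begin{enumerate}
\item The 2-bridge knots are the knots $K(b)$ with $b$ of positive even length, and two such sequences give the same knot exactly when they are equal or are reverses of each other. The knot $K(b)$ is invertible, and its mirror image is $K(-b)$.
\item The crossing number of $K(b)$ is $c(b)$.
\end{enumerate}
\end{theorem}

The signature is given by the well-known formula
\begin{equation}\label{eq:signature}
\sigma(K(b))=\sum_{i=1}^k\sgn b_i.
\end{equation}
Indeed, in the basis of cores of the annuli, $V+V^T$ is tridiagonal with diagonal entries $2b_i$ and neighboring entries $\pm1$. Its pivots are $p_1=2b_1$ and $p_i=2b_i-1/p_{i-1}$, and by induction $|p_i|>1$ and $\sgn p_i=\sgn b_i$. Note also that $|\sigma(K(b))|$ and $2g_4(K(b))$ are both at most $k\leq c(b)$.

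\begin{definition}
Let $B(c)$ be the set of sequences of even length with $b_1>0$ and $c(b)=c$. Let $B_j(c)$ be the subset with $b_1=j$, and let $P(c)\subseteq B(c)$ consist of the sequences $b$ whose reverse is $b$ or $-b$.
\end{definition}

As in \cite{ErnSum,Sto,CLMR}, only the symmetric sequences affect the passage from sequences to knots, and there are few of them.

\begin{lemma}\label{lem:double}
If $f$ is a real knot invariant unchanged by mirroring, then its average over $\mathcal K(c)$ is
\[\frac{\sum_{b\in B(c)}f(K(b))+\sum_{b\in P(c)}f(K(b))}{|B(c)|+|P(c)|}.\]
Moreover, $|P(c)|\leq2^{c/2}$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:classical}, the elements of $\mathcal K(c)$ correspond to the orbits of the involution $b\mapsto\sgn(b_k)(b_k,\dots,b_1)$ of $B(c)$. Its fixed set is $P(c)$, so the numerator and denominator each count every orbit twice.

Let $h$ be the first half of $b\in P(c)$. Then $c=2c(h)-1$ if the reverse of $b$ is $b$, and $c=2c(h)$ if it is $-b$. Thus $h$ and $c$ determine $b$. In turn, $h$ is determined by its numbers $d_i$, which form one of the $2^{\lceil c/2\rceil-1}$ compositions of $\lceil c/2\rceil$.
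\end{proof}

\section{Signature}\label{sec:signature}

In this section, we identify $B_j(c)$ with the set of all binary words of a certain length, so that the signature becomes the sum of the letters plus a constant.

\begin{definition}\label{def:beta}
A \emph{word} is a string $w=w_1\cdots w_L$ of letters $\pm1$, also written $\pm$. A \emph{repeat} of $w$ is a pair of equal adjacent letters $w_r=w_{r+1}$. It has \emph{position} $r$ and \emph{sign} $w_r$. If the repeats have positions $r_1<\dots<r_k$, define
\[\beta(w)=(b_2,\dots,b_k),\qquad b_i=w_{r_i}\left\lceil\frac{r_i-r_{i-1}}{2}\right\rceil.\]
So each repeat after the first contributes one entry, and $\beta(w)$ is empty if $k\leq1$.
\end{definition}

By \eqref{eq:d}, the set $B_j(c)$ is empty if $c\leq2j$. If $c=2j+1$, it contains only $(j,1)$, which we call the \emph{exceptional sequence}. The next proposition covers all other cases.

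\begin{proposition}\label{prop:bijection}
Let $j\geq1$, suppose that $n=c-2j-2\geq0$, and put $\eta=(-1)^{c-1}$. Then
\[u\longmapsto b=\bigl(j,\ \beta({+}{+}\,u\,\eta\,\eta)\bigr)\]
is a bijection from $\{+,-\}^n$ to $B_j(c)$, and
\[\sigma(K(b))=u_1+\dots+u_n+a,\]
where $a=0$ for even $c$ and $a=3$ for odd $c$.
\end{proposition}

\begin{proof}
Let $w$ be any word that begins with ${+}{+}$ and ends with a repeat. Let $L$ be its length, let $1=r_1<\dots<r_k=L-1$ be the positions of its repeats, and put $b=(j,\beta(w))$. For every $i$, the entry $b_i$ has the sign of the $i$th repeat. The letters alternate between consecutive repeats, so $b_{i-1}$ and $b_i$ have the same sign exactly when $r_i-r_{i-1}$ is odd. Comparing with \eqref{eq:d} gives
\[d_i=r_i-r_{i-1}\qquad(2\leq i\leq k).\]
Every list of positive integers is the list of gaps $r_i-r_{i-1}$ of exactly one such word. Hence $w\mapsto b$ is a bijection from these words to the sequences with first entry $j$.

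Summing the gaps gives $c(b)=2j+L-2$, so $c(b)=c$ exactly when $L=n+4$. In that case $w$ changes sign $L-1-k$ times, and its last letter is $(-1)^{L-1-k}=(-1)^k\eta$. Thus $k$ is even exactly when $w$ ends in $\eta\eta$. This proves the first claim.

Finally, $(w_r+w_{r+1})/2$ is the sign of the repeat at position $r$ if there is one, and is zero otherwise. So \eqref{eq:signature} gives
\[\sigma(K(b))=\sum_{r=1}^{L-1}\frac{w_r+w_{r+1}}{2}=u_1+\dots+u_n+\frac32(1+\eta).\qedhere\]
\end{proof}

\begin{example}
The five elements of $B(6)$ arise as follows.
\[
\begin{array}{c|c|c|c|r|c}
j&u&w&b&\sigma&\text{knot}\\ \hline
1&{+}{+}&{+}{+}{+}{+}{-}{-}&(1,1,1,-1)&2&6_2\\
1&{+}{-}&{+}{+}{+}{-}{-}{-}&(1,1,-1,-1)&0&6_3\\
1&{-}{+}&{+}{+}{-}{+}{-}{-}&(1,-2)&0&6_1\\
1&{-}{-}&{+}{+}{-}{-}{-}{-}&(1,-1,-1,-1)&-2&6_2\\
2&\text{empty}&{+}{+}{-}{-}&(2,-1)&0&6_1
\end{array}
\]
\end{example}

\begin{remark}
Summing over $j$ shows that $\sum_{b\in B(c)}x^{\sigma(K(b))}$ equals
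\[x^a\sum_{1\leq j\leq(c-2)/2}(x+x^{-1})^{c-2j-2},\]
plus $x^2$ when $c$ is odd. The coefficients are the binomial sums obtained for alternating diagrams in \cite[Theorem 1.2]{BCDFMST}.
\end{remark}

\section{Average signature}\label{sec:average}

In this section, we deduce Theorem \ref{thm:signature} from the bijection. Let $S_n$ denote a sum of $n$ independent uniform signs. The proof uses one classical estimate for $S_n$, which is verified afterwards in Lemma \ref{lem:walk}. All implied constants are absolute.

\begin{proof}[Proof of Theorem \ref{thm:signature}]
Let $c\geq4$ and $n=c-2j-2\geq0$. By Proposition \ref{prop:bijection} and Lemma \ref{lem:walk}, the average of $|\sigma|$ over $B_j(c)$ is
\[E|S_n+a|=\sqrt{2c/\pi}+O\bigl(j/\sqrt c\bigr).\]
Since $|B(c)|\geq|B_1(c)|=2^{c-4}$, the set $B_j(c)$ makes up a fraction at most $4^{1-j}$ of $B(c)$, and the exceptional sequence makes up a fraction at most $2^{4-c}$. The series $\sum_j j4^{1-j}$ converges, so the average of $|\sigma|$ over $B(c)$ is $\sqrt{2c/\pi}+O(c^{-1/2})$. By Lemma \ref{lem:double} and the bound $|\sigma|\leq c$, this average differs from $\overline{|\sigma|}(c)$ by at most $c|P(c)|/|B(c)|=O(c2^{-c/2})$.
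\end{proof}

\subsection{The estimate needed for Theorem \ref{thm:signature}}
The following lemma rests on de Moivre's formula for the mean deviation of a binomial distribution.

\begin{lemma}\label{lem:walk}
For integers $0\leq n<c$ and $a\in\{0,3\}$,
\[E|S_n+a|=\sqrt{\frac{2c}{\pi}}+O\left(\frac{c-n}{\sqrt c}\right).\]
\end{lemma}

\begin{proof}
Let $q_n=2^{-n}\binom{n}{\lfloor n/2\rfloor}$, the largest probability of any value of $S_n$. For $n\geq1$, Stirling's formula gives $q_n=\sqrt{2/(\pi n)}\,(1+O(1/n))$. Summing the telescoping identity
\[(n-2i)\binom ni=n\binom{n-1}{i}-n\binom{n-1}{i-1}\]
over $0\leq i<n/2$ gives $E|S_n|=nq_{n-1}$. Since $S_n$ is symmetric, $E|S_n+3|=E\max(|S_n|,3)$, which exceeds $E|S_n|$ by at most $3\Pr(|S_n|\leq2)\leq9q_n$. Therefore, for all $n\geq0$,
\[E|S_n+a|=\sqrt{2n/\pi}+O\bigl(1/\sqrt{n+1}\bigr).\]
Both $\sqrt c-\sqrt n$ and $1/\sqrt{n+1}$ are at most $(c-n)/\sqrt c$, the latter because $c\leq(n+1)(c-n)$.
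\end{proof}

\section{4-genus}\label{sec:genus}

In this section, we prove Theorem \ref{thm:genus} by dividing the word $u$ of Proposition \ref{prop:bijection} into blocks of length $s$. Subsection \ref{subsec:cut} uses about three saddle moves per block to reach a connected sum with one knot for each block. Opposite blocks give mirror image knots, which cancel, and Subsection \ref{subsec:walk} shows that few blocks are left over. Subsection \ref{subsec:analysis} chooses $s$.

\subsection{Splitting a knot into connected summands}\label{subsec:cut}
The first lemma is a version of fact (ii) in \cite[Section 3]{BKLMR} in which the annuli are cut one at a time.

\begin{lemma}\label{lem:cut}
Let $b$ have even length. Mark $e$ of its entries, and suppose that the maximal strings $b^1,\dots,b^m$ of consecutive unmarked entries all have even length. Then
\[2g_4(K(b))\leq e+2g_4\bigl(K(b^1)\#\cdots\#K(b^m)\bigr).\]
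\end{lemma}

\begin{proof}
For a sequence of any length, $F(b)$ consists of $F(b_1,\dots,b_{i-1})$ and $F(b_{i+1},\dots,b_k)$ plumbed onto $A_i$ along disjoint squares. These two surfaces lie in disjoint balls that meet $A_i$ only in the squares. Cut across $A_i$ along an arc that misses both squares. This is an oriented saddle move on the boundary. It turns $A_i$ into a disk joining the two balls, so the new surface is a boundary connected sum of $F(b_1,\dots,b_{i-1})$ and $F(b_{i+1},\dots,b_k)$.

Doing this at every marked entry leaves a boundary connected sum of $F(b^1),\dots,F(b^m)$ and some disks. Each piece is bounded by an invertible knot, so the boundary is the knot $K(b^1)\#\cdots\#K(b^m)$. The $e$ saddle moves trace out a connected oriented cobordism between two knots, with Euler characteristic $-e$ and hence genus $e/2$.
\end{proof}

\begin{definition}
For a word $v$ of length $s$, let $\gamma(v)$ be $\beta(v)$, with its last entry removed if its length is odd. Put $J(v)=K(\gamma(v))$.
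\end{definition}

The sequence $\gamma(v)$ has fewer than $s$ entries, so $2g_4(J(v))\leq s$. Also $\gamma(-v)=-\gamma(v)$, so $J(-v)$ is the mirror image of the invertible knot $J(v)$. The connected sum of a knot with its reversed mirror image is slice \cite{FoxMil}, and thus $J(v)\#J(-v)$ is slice.

\begin{proposition}\label{prop:blocks}
Let $u$ correspond to $b\in B_j(c)$ as in Proposition \ref{prop:bijection}, and let $s\geq1$. Write $u=v^1\cdots v^tz$, where each block $v^i$ has length $s$ and $z$ has length less than $s$. Then
\[2g_4(K(b))\leq3t+s+2+2g_4\bigl(J(v^1)\#\cdots\#J(v^t)\bigr).\]
\end{proposition}

\begin{proof}
The entries of $b$ correspond in order to the repeats of $w={+}{+}\,u\,\eta\,\eta$. Mark every repeat whose two letters do not lie in a single block. Of the $n+3$ adjacent pairs of letters in $w$, exactly $t(s-1)$ lie in a block, so this makes at most $n+3-t(s-1)\leq t+s+2$ marks. Next, in each block that contains a repeat, mark the first repeat, and mark the last one too if an odd number remain. There are now at most $3t+s+2$ marks.

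An entry of $\beta(w)$ depends only on the sign of its repeat and the distance from the previous repeat. Hence the unmarked entries coming from $v^i$ form exactly the string $\gamma(v^i)$. This string has even length, and if it is nonempty then it immediately follows a marked entry. So the nonempty $\gamma(v^i)$ are the maximal unmarked strings, while the empty ones give unknots. Now apply Lemma \ref{lem:cut}.
\end{proof}

\begin{example}
Take $c=12$, $j=1$, $s=4$, and $u={+}{+}{+}{+}\,{-}{-}{-}{-}$. With the marked entries underlined,
\[b=(\underline{1},\underline{1},\underline{1},1,1,\underline{-1},-1,-1,\underline{-1},\underline{-1}).\]
The two summands are the trefoil $K(1,1)$ and its mirror image. Six saddle moves therefore lead to a slice knot, and $g_4(K(b))\leq3$, whereas $F(b)$ has genus $5$.
\end{example}

\subsection{Random walk of the summands}\label{subsec:walk}
The blocks of a uniform random word are independent, so a variance computation bounds the number of summands that fail to cancel.

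\begin{proposition}\label{prop:bound}
For all integers $c\geq3$ and $s\geq1$,
\begin{equation}\label{eq:bound}
\overline{g_4}(c)\leq\frac{3c}{s}+s+2+\sqrt{s\,2^{s-1}c}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $j$ with $n=c-2j-2\geq0$ and choose $b$ uniformly from $B_j(c)$. By Proposition \ref{prop:bijection}, the $t=\lfloor n/s\rfloor$ blocks of $u$ are independent and uniform in $\{+,-\}^s$. For each of the $2^{s-1}$ words $v$ of length $s$ that begin with $+$, let $D_v$ be the number of blocks equal to $v$ minus the number equal to $-v$. Cancelling slice pairs $J(v)\#J(-v)$ leaves $\sum_v|D_v|$ summands. Since $g_4$ is subadditive, Proposition \ref{prop:blocks} gives
\[2g_4(K(b))\leq3t+s+2+s\sum_v|D_v|.\]
Each $D_v$ is a sum of $t$ independent variables with mean $0$ and variance $2^{1-s}$. Thus $E|D_v|\leq\sqrt{2^{1-s}t}$ by the Cauchy--Schwarz inequality, and
\[E\bigl(2g_4(K(b))\bigr)\leq3t+s+2+s\sqrt{2^{s-1}t}.\]
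As $t\leq c/s$, this is at most the right side of \eqref{eq:bound}. The exceptional sequence obeys the same bound, since it has $2g_4\leq2$. So the right side of \eqref{eq:bound} bounds the average of $2g_4$ over $B(c)$. That average is at least $\overline{g_4}(c)$ by Lemma \ref{lem:double}, because $P(c)\subseteq B(c)$ and $g_4\geq0$.
\end{proof}

\subsection{Analysis}\label{subsec:analysis}
It remains to choose the block length.

\begin{proof}[Proof of Theorem \ref{thm:genus}]
Let $s=\lceil\log_4c\rceil$, so that $c>4^{s-1}$ and $2s\geq\log_2c$. It suffices to show that $\overline{g_4}(c)\leq4.5c/s$. For $s\leq9$ this follows from $g_4\leq c/2$. For $s\geq10$, Proposition \ref{prop:bound} gives
\[\overline{g_4}(c)\leq\frac cs\left(3+\frac{s(s+2)}{4^{s-1}}+\sqrt{\frac{s^3}{2^{s-1}}}\right).\]
The last two terms in the parentheses decrease for $s\geq10$, and at $s=10$ they are less than $0.001$ and $1.4$, respectively. Hence in all cases
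\[\overline{g_4}(c)\leq\frac{4.5c}{s}\leq\frac{9c}{\log_2c}.\]
The second inequality of the theorem holds because $9\log_{10}2<2.71$.
\end{proof}

\end{document}
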